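\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

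\title[Horizontal tubes as area minimizers]{Horizontal tubes as area minimizers in homogeneous $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the horizontal tubes of $\E(\kappa,\tau)$ solve two global variational problems. First, for every left-invariant metric on $\mathbb S^3$ we determine the least area of an embedded minimal torus invariant by a non-trivial left translation, such as the antipodal map. In Berger spheres with long fibers the unique minimizer is the minimal horizontal tube. Second, in the quotient of Heisenberg space by any horizontal translation, horizontal tubes are the unique isoperimetric surfaces for all large volumes. If the translation is short, every isoperimetric surface is a tube or a rotational sphere. Both results come from a sharp inequality for the angle function of constant mean curvature tori, in which equality characterizes the horizontal tubes.
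\end{abstract}

\maketitle

\section{Introduction}

Flat tori and cylinders play a distinguished role among surfaces of constant mean curvature $H$ ($H$-surfaces for short) in space forms. The Clifford torus has the least area among embedded minimal surfaces of positive genus in the round sphere, as shown by Ros~\cite{Ros} under antipodal symmetry and by Marques and Neves~\cite{MN14} in general. Round cylinders solve the isoperimetric problem for large volumes in $\R^2\times\mathbb S^1$, see Pedrosa and Ritor\'e~\cite{PR}. The proofs rely on conformal maps or on reflections, which are not available in a general homogeneous $3$-manifold.

In the spaces $\E(\kappa,\tau)$, besides the flat vertical cylinders, there are the \emph{horizontal tubes} $T_H$, which exist for $4H^2+\kappa>0$ and are invariant by translations along a horizontal geodesic. Manzano~\cite{Man} gave a unified description of them and asked whether they are isoperimetric in Berger spheres, where his numerical computations point to a negative answer. Our aim is to show that they are nevertheless the solutions to the two problems above when the fibers are twisted.

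The common tool is Theorem~\ref{thm:angle}: among all $H$-tori in quotients of $\E(\kappa,\tau)$, the mean value of the squared angle function $\nu^2$ is largest precisely for the horizontal tubes. Since $1-\nu^2$ is the rate at which area grows when the fibers are stretched, no $H$-torus grows more slowly than a tube. A minimizing property that holds for one value of $\tau$ will therefore persist for larger values.

In Section~\ref{sec:spheres} we consider an arbitrary left-invariant metric on $\SU$, with principal lengths $\lambda_1\leq\lambda_2\leq\lambda_3$. Theorem~\ref{thm:willmore} states that any embedded minimal torus invariant by a non-trivial left translation has area at least
\[\pi\lambda_1\int_0^{2\pi}\sqrt{\lambda_2^2\cos^2t+\lambda_3^2\sin^2t}\;\df t,\]
with equality only for the Clifford torus ruled by the shortest principal direction. This is the analogue of Ros's theorem for minimal tori in all homogeneous $3$-spheres, and it also computes the genus-one width of every homogeneous $\R P^3$. Earlier results on widths of homogeneous spheres concern sweepouts by spheres~\cite{AM} or Berger metrics with short fibers~\cite{CG}. We have not been able to remove the symmetry assumption.

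In Section~\ref{sec:iso} we study the quotient of Heisenberg space $\Nil(\tau)=\E(0,\tau)$ by a horizontal translation of length $L$. Theorem~\ref{thm:iso} gives a universal constant $c>0$ such that $T_H$ is the unique isoperimetric surface for its volume whenever $HL\leq c$. This covers all large volumes, for all $L$ and $\tau$. In $\Nil$ itself the problem has just been solved by Espinar and Mira~\cite{EM}, and the solutions are spheres. For Riemannian products with a compact factor, large minimizers are known to be tubes~\cite{RV}, by symmetrization and a blow-down argument. Here there is no symmetrization and the blow-down is sub-Riemannian. As $c$ does not depend on $\tau$, we also get a sharp periodic version of Pansu's inequality (Corollary~\ref{coro:pansu}). If $\tau L$ is small, we find the isoperimetric surfaces for all volumes (Corollary~\ref{coro:short}). For general $L$ we do not determine the transition from spheres to tubes, and our constant $c$ is not explicit.

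\section{Preliminaries}\label{sec:prelim}

Let $\xi$ be the unit vertical Killing field of $\E(\kappa,\tau)$, so that $\overline\nabla_X\xi=\tau X\times\xi$. By a \emph{quotient} of $\E(\kappa,\tau)$ we mean a manifold covered by it to which $\xi$ and the orientation descend. Let $\Sigma$ be a connected $H$-surface immersed in such a quotient, with $H\geq0$, unit normal $N$ and shape operator $A=-\overline\nabla N$. Its area is denoted by $|\Sigma|$. Write $\nu=\langle N,\xi\rangle$, $T=\xi-\nu N$ and $JX=N\times X$. Daniel's equations~\cite{Dan} read
\begin{equation}\label{eqn:daniel}
\nabla_XT=\nu(AX-\tau JX),\quad \nabla\nu=-AT-\tau JT,\quad K=\det A+\tau^2+(\kappa-4\tau^2)\nu^2.
\end{equation}
We will always assume that $4H^2+\kappa>0$ and $(H,\tau)\neq(0,0)$, and set
\[m=H^2+\tau^2,\qquad b=\tau^2-\tfrac\kappa4,\qquad w(t)=m-b(1-t^2).\]
Note that $w(t)=(H^2+\frac\kappa4)(1-t^2)+mt^2$ is positive on $[-1,1]$. On $\Sigma$ we write $w$ for $w(\nu)$. Let $A_0=A-H\,\mathrm{id}$, $q^2=H^2-\det A$ and $Z=HT+\tau JT$. Then $A_0^2=q^2\,\mathrm{id}$, and~\eqref{eqn:daniel} gives
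\begin{equation}\label{eqn:basic}
\begin{gathered}
|Z|^2=m(1-\nu^2),\qquad \Div Z=2m\nu,\qquad \Div JZ=0,\\
\nabla\nu=-A_0T-Z,\qquad K=m-q^2-4b\nu^2.
\end{gathered}
\end{equation}
The Jacobi operator is $\cJ=\Delta+2m+2q^2-4b(1-\nu^2)$, and $\cJ\nu=0$.

We recall from~\cite[\S3]{Man} that, for $H>0$, the tube $T_H$ around a horizontal geodesic $\Gamma$ is swept out by translating along $\Gamma$ a closed curve $(r(\varphi),h(\varphi))$, where $r$ is the signed horizontal distance to $\Gamma$, $h$ is the height, $r(\pm\frac\pi2)=0$ and
\begin{equation}\label{eqn:tube}
r'=\frac{-2H\sin\varphi}{4H^2+\kappa\cos^2\varphi},\qquad h'=\frac{2\cos\varphi\sqrt{H^2+\tau^2\cos^2\varphi}}{4H^2+\kappa\cos^2\varphi}.
\end{equation}
Thus $\nu=\pm1$ along the orbits $\varphi=\pm\frac\pi2$, and $\nu$ vanishes exactly along the orbits $\varphi=0$ and $\varphi=\pi$. The latter two are swapped by the axial symmetry about a fiber that meets $\Gamma$. In Berger spheres there is also a minimal tube $T_0$ with the same properties. It is a Clifford torus for the round metric, and $\nu$ vanishes along its two vertical axes.

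Finally, if a metric is deformed by multiplying the length of a unit vector field $E$ by $s$, the area element of a fixed surface satisfies
\begin{equation}\label{eqn:stretch}
\tfrac{\df}{\df s}\big|_{s=1}\df\Sigma=(1-\langle N,E\rangle^2)\,\df\Sigma.
\end{equation}

\section{The angle function of $H$-tori}\label{sec:angle}

The set $\{\nu^2=1\}$ has measure zero, by analyticity and because $\Div Z=2m\nu$. On its complement we define the vector field
\[\X=\frac{1}{1-\nu^2}\Bigl(\nabla\nu+\frac{2w}{m}Z\Bigr).\]
The integral formula in the next lemma is a form of the weighted Gauss--Bonnet formula that Espinar and Mira~\cite[\S3]{EM} derive in $\Nil$ from an identity of Torralbo and Urbano. What matters here is that it comes from a conserved vector field that vanishes on the tubes.

\begin{lemma}\label{lem:X}
The field $\X$ is divergence-free, and
\begin{equation}\label{eqn:Xnu}
m\langle\X,\nabla\nu\rangle=w(q^2-m)+b|\nabla\nu|^2.
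\end{equation}
If $\Sigma$ is compact of genus $g$, then for any smooth function $F$ on $[-1,1]$
\begin{equation}\label{eqn:flux}
\int_\Sigma F(\nu)\langle\X,\nabla\nu\rangle=2\pi(g-1)\int_{-1}^1F.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=(\nabla\nu+2Z)/(1-\nu^2)$, so that $\X=U-\frac{2b}{m}Z$. By~\eqref{eqn:basic},
\begin{equation}\label{eqn:U}
\langle U,\nabla\nu\rangle=\frac{|A_0T|^2-|Z|^2}{1-\nu^2}=q^2-m.
\end{equation}
Using $\cJ\nu=0$, we get
\[(1-\nu^2)\Div U=\bigl(2m-2q^2+4b(1-\nu^2)\bigr)\nu+2\nu(q^2-m),\]
whence $\Div U=4b\nu$ and $\Div\X=0$. Equation~\eqref{eqn:U} also gives
\[\langle\X,\nabla\nu\rangle=q^2-m-\tfrac{2b}{m}\langle Z,\nabla\nu\rangle,\qquad 2\langle Z,\nabla\nu\rangle=(1-\nu^2)(q^2-m)-|\nabla\nu|^2,\]
and~\eqref{eqn:Xnu} follows. If $\Sigma$ is compact, then $\int\langle Z,\nabla\nu\rangle=-2m\int\nu^2$, so $\int\langle\X,\nabla\nu\rangle=-\int K=4\pi(g-1)$. This is~\eqref{eqn:flux} for constant $F$. If $F$ has mean zero, then $F=P'$ with $P(\pm1)=0$. In that case $P(\nu)\X$ extends smoothly to $\Sigma$, and its divergence is $F(\nu)\langle\X,\nabla\nu\rangle$.
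\end{proof}

\begin{lemma}\label{lem:rigid}
The field $\X$ vanishes on horizontal tubes. Conversely, a compact $H$-surface with $\X\equiv0$ is covered by a horizontal tube.
\end{lemma}

\begin{proof}
Regard the tube as a torus, after taking a quotient by a translation if $\kappa\leq0$. Let $Y$ be the Killing field of translations along $\Gamma$. The $1$-form dual to $Z$ is closed and $Y$-invariant, so $\langle Z,Y\rangle$ is constant. It vanishes where $\nu=\pm1$, hence everywhere. Therefore $\X$ and $\nabla\nu$ are both orthogonal to $Y$. The zeros of $\nu$ are simple, since $\cJ\nu=0$ is a linear \textsc{ode}, and they form two orbits swapped by a symmetry that preserves $\nu$. Consequently $\langle\X,\nabla\nu\rangle$ is a function of $\nu$ near $\{\nu=0\}$, which vanishes by~\eqref{eqn:flux}. So $\X=0$ on an open set, and everywhere by analyticity.

If $\X\equiv0$, then $A_0T=(\frac{2w}{m}-1)Z$, which determines $A$ in terms of $N$ wherever $\nu^2\neq1$. Hence the surface is determined by its position and normal at one such point. If it is compact, then $\int\nu=0$, so $\nu$ vanishes somewhere. Some tube has the same normal at that point, because the isometry group is transitive on horizontal unit vectors.
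\end{proof}

Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{-1/2}w(t)^{-3/2}\df t$.

\begin{theorem}\label{thm:angle}
Let $\Sigma$ be a compact $H$-surface of genus $0$ or $1$ immersed in a quotient of $\E(\kappa,\tau)$, and let $f$ be a smooth even function on $[-1,1]$ with $f''>0$. Then
\[\frac{1}{|\Sigma|}\int_\Sigma f(\nu)\leq\int_{-1}^1f\,\df\mu,\]
with equality if and only if $\Sigma$ is covered by a horizontal tube.
\end{theorem}

\begin{proof}
Write $\bar f=\int f\,\df\mu$ and define the odd function
\[G(t)=\sqrt{\frac{w(t)}{1-t^2}}\int_0^t\frac{\bar f-f(s)}{\sqrt{1-s^2}\,w(s)^{3/2}}\,\df s.\]
The integral vanishes at $t=\pm1$, so $G$ is smooth on $[-1,1]$. Differentiation gives
\begin{equation}\label{eqn:G}
y:=(1-t^2)wG'=\bar f-f+mtG.
\end{equation}
We claim that $y>0$ on $[0,1)$. We have $y(0)>0$ and $y(1)=0$. At any $t\in(0,1)$ with $y(t)\leq0$ we have $G'\leq0$ and $mtG\leq f-\bar f<f-f(0)\leq tf'$, so that $y'=-f'+mG+mtG'<0$. Thus $y$ would keep decreasing up to $t=1$, a contradiction. Hence $G'>0$ on $(-1,1)$.

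By the definition of $\X$,
\[(1-\nu^2)^2|\X|^2=(1-\nu^2)\langle\X,\nabla\nu\rangle+\tfrac{2w}{m}\langle Z,\nabla\nu\rangle+\tfrac{4w^2}{m}(1-\nu^2).\]
Multiply by $mG'(\nu)/(4w)$ and integrate. Using~\eqref{eqn:flux}, \eqref{eqn:G} and $\int G'(\nu)\langle Z,\nabla\nu\rangle=-2m\int\nu G(\nu)$, we obtain
\[\int_\Sigma\bigl(\bar f-f(\nu)\bigr)=\int_\Sigma\frac{mG'(\nu)}{4w}(1-\nu^2)^2|\X|^2+\frac{\pi m}{2}(1-g)\int_{-1}^1\frac{(1-t^2)G'}{w}.\]
Both terms on the right are non-negative. They vanish if and only if $g=1$ and $\X\equiv0$, so we conclude by Lemma~\ref{lem:rigid}.
\end{proof}

In the sequel we write $n=\int t^2\,\df\mu>0$, which is the mean value of $\nu^2$ on $T_H$.

\section{Least-area tori in homogeneous $3$-spheres}\label{sec:spheres}

Identify $\SU$ with the unit quaternions. Any left-invariant metric is isometric to one in which $\qi,\qj,\qk$ are orthogonal with lengths $\lambda_1\leq\lambda_2\leq\lambda_3$. We denote it by $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ and write $|\Sigma|_\lambda$ for the area. The metric $(1,1,\tau)$ is the Berger sphere $\E(4,\tau)$. If $(n_1,n_2,n_3)$ is the round unit normal of $\Sigma$ in the left-invariant frame, then
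\begin{equation}\label{eqn:area}
|\Sigma|_\lambda=\int_\Sigma\sqrt{\lambda_2^2\lambda_3^2n_1^2+\lambda_1^2\lambda_3^2n_2^2+\lambda_1^2\lambda_2^2n_3^2}\;\df\Sigma_{\mathrm{round}}.
\end{equation}
The Clifford torus $\T=\{e^{\qj s}e^{\qi t}\}=\{x:x\qi\bar x\perp\qj\}$ is ruled by integral curves of $\qi$. It is invariant by the axial symmetries about them, so it is minimal for all $\lambda$. Its normal is $n=(0,\sin2t,\cos2t)$ up to sign, and its area is
\[a(\lambda)=\pi\lambda_1\int_0^{2\pi}\sqrt{\lambda_2^2\cos^2t+\lambda_3^2\sin^2t}\;\df t.\]
For $\lambda=(1,1,\tau)$ it is the horizontal tube $T_0$. Note that $\T$ is invariant by the left translations $e^{\qj s}$.

\begin{theorem}\label{thm:willmore}
Let $\Sigma$ be an embedded minimal torus in $(\SU,\lambda)$ invariant by a non-trivial left translation. Then $|\Sigma|_\lambda\geq a(\lambda)$, with equality if and only if $\Sigma$ is congruent to $\T$.
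\end{theorem}

The closed group of left translations that preserve $\Sigma$ contains a subgroup $C$ of prime order $p$. Let $M=C\backslash\SU$, a lens space to which all left-invariant metrics descend. We will use the following results about sweepouts in the sense of Simon and Smith~\cite{CD}.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The width of a saturated family of sweepouts of $M$ by Heegaard tori is a sum $\sum n_i|S_i|$, where the $S_i$ are disjoint closed embedded minimal surfaces of non-negative Euler characteristic, the $n_i$ are positive integers, and $n_i$ is even if $S_i$ is non-orientable~\cite{CD,Ket}.
\item A compact orientable $3$-manifold with connected, strictly mean convex boundary and no closed embedded minimal surface in its interior is a handlebody~\cite{MSY}. Moreover, the width of its sweepouts starting at the boundary is the area of the boundary~\cite[Thm.~2.1]{MN12}.
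\item An embedded minimal torus in the round sphere has area at least $2\pi^2$, with equality only for the Clifford torus~\cite{MN14}.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
Any two closed embedded minimal surfaces of $(\SU,\lambda)$ intersect. Moreover, $\Sigma/C$ is the slice $t=0$ of a sweepout of $M$ by Heegaard tori, smooth near $t=0$, whose other slices have smaller area.
\end{lemma}

\begin{proof}
Given two disjoint connected ones, move the first by left translations until it touches the second. By the maximum principle they coincide at the first contact. Just before, we have two disjoint and nearby congruent surfaces, which bound nested regions of equal volume. This is impossible.

The quotient $\Sigma/C$ is a torus, since $p$ is prime and $\R P^3$ contains no Klein bottle~\cite{BW}. It separates $M$. The Jacobi functions on $\Sigma$ induced by Killing fields have mean zero and do not all vanish, so $\Sigma$ is unstable. Pushing $\Sigma/C$ to either side with the first eigenfunction, which is $C$-invariant, strictly decreases the area and leaves a strictly mean convex region. These two regions contain no closed minimal surface, so (ii) completes the sweepout.
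\end{proof}

Let $W(\lambda')$ be the width, for the metric $\lambda'$, of the saturated family generated by this sweepout. It is a positive locally Lipschitz function of $\lambda'$. The idea of differentiating a width along a path of metrics is taken from~\cite{MNS}.

\begin{lemma}\label{lem:width}
If $\lambda_1'\leq\lambda_2'\leq\lambda_3'$, then $pW(\lambda')\geq a(\lambda')$.
\end{lemma}

\begin{proof}
Consider first the metrics $(1,1,\tau)$ with $\tau\geq1$, and write $W(\tau)$, $a(\tau)$ and $|\cdot|_\tau$ for short. By (i) and Lemma~\ref{lem:sweep}, $pW(\tau)=n_\tau|S_\tau|_\tau$ for an integer $n_\tau\geq1$ and a $C$-invariant embedded minimal sphere or torus $S_\tau\subset\E(4,\tau)$. If $S_1$ is a sphere, then $S_1/C$ is a projective plane and $pW(1)\geq8\pi$. Together with (iii), this gives $pW(1)\geq2\pi^2=a(1)$.

The triples $(\tau,n_\tau,S_\tau)$ lie in a separable metric space if embeddings are given the $C^3$ topology, so only countably many of them are isolated. Let $\tau>1$ be a point at which $W$ is differentiable and the triple is not isolated. Take $\tau_i\to\tau$, $\tau_i\neq\tau$, with $n_{\tau_i}=n_\tau$ and $S_{\tau_i}\to S_\tau$. The mean curvature of $S_{\tau_i}$ in the metric of parameter $\tau$ is $O(|\tau_i-\tau|)$. The \L ojasiewicz--Simon inequality~\cite{Simon} gives $\theta\in(0,\frac12]$ such that
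\[\bigl||S_{\tau_i}|_\tau-|S_\tau|_\tau\bigr|^{1-\theta}=O(|\tau_i-\tau|),\]
so this difference of areas is $o(|\tau_i-\tau|)$. By~\eqref{eqn:stretch} and Theorem~\ref{thm:angle},
\[\frac{\tau W'(\tau)}{W(\tau)}=\frac{1}{|S_\tau|_\tau}\int_{S_\tau}(1-\nu^2)\geq1-n=\frac{\tau a'(\tau)}{a(\tau)}.\]
This holds for almost every $\tau$, so $W/a$ is non-decreasing and $pW(\tau)\geq a(\tau)$.

In general, let $\lambda''=(\lambda_2',\lambda_2',\lambda_3')$, which is homothetic to one of the above metrics. By~\eqref{eqn:area}, $|S|_{\lambda'}\geq(\lambda_1'/\lambda_2')|S|_{\lambda''}$ for every surface $S$. Since $a(\lambda')=(\lambda_1'/\lambda_2')a(\lambda'')$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:willmore}]
Lemmas~\ref{lem:sweep} and~\ref{lem:width} give $|\Sigma|_\lambda\geq pW(\lambda)\geq a(\lambda)$. Assume that equality holds. As $\Sigma/C$ is the only largest slice of its sweepout, for ordered $\lambda'$ close to $\lambda$ we have
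\begin{equation}\label{eqn:equality}
a(\lambda')\leq pW(\lambda')\leq|\Sigma|_{\lambda'}+o(|\lambda'-\lambda|).
\end{equation}
If $\lambda$ is round, we conclude by (iii). If $\lambda_1=\lambda_2<\lambda_3$, we decrease $\lambda_3$ in~\eqref{eqn:equality}. By~\eqref{eqn:stretch} this gives $\int_\Sigma\nu^2\geq n|\Sigma|$, so $\Sigma$ is congruent to $T_0=\T$ by Theorem~\ref{thm:angle}.

If $\lambda_1<\lambda_2$, we increase $\lambda_1$. Since $a$ is linear in $\lambda_1$, equations~\eqref{eqn:stretch} and~\eqref{eqn:equality} give $n_1\equiv0$. By~\eqref{eqn:area}, $\Sigma$ is then minimal for the metric $(\lambda_2,\lambda_2,\lambda_3)$ too, with area $a(\lambda_2,\lambda_2,\lambda_3)$. The previous cases show that $\Sigma=x\T y$ for some $x,y\in\SU$. The normals of this torus fill the great circle orthogonal to $\bar y\qi y$, so $\bar y\qi y=\pm\qi$. Hence $\T y=\T$, and $\Sigma$ is a left translate of $\T$.
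\end{proof}

\begin{remark}
Taking $\Sigma=\T$ and $C=\{\pm1\}$, we find that the genus-one width of $\R P^3=\mathrm{SO}(3)$ with the metric $\lambda$ is exactly $\frac12a(\lambda)$.
\end{remark}

\section{Isoperimetric tubes in Heisenberg space}\label{sec:iso}

Given $\tau,L>0$, let $M(\tau,L)$ be the manifold $(\R/L\mathbb Z)\times\R^2$ with the metric
\[\df x^2+\df y^2+\tau^2(\df z+2y\,\df x)^2.\]
It is the quotient of $\Nil(\tau)$ by the translation of length $L$ along the horizontal geodesic $y=z=0$. The fields $E_1=\partial_x-2y\partial_z$, $E_2=\partial_y$ and $\xi=\frac1\tau\partial_z$ form an orthonormal frame. The tubes $T_H$ around this geodesic descend to embedded tori. The following is the main result of the section.

\begin{theorem}\label{thm:iso}
There is a universal constant $c>0$ such that, if $HL\leq c$, then $T_H$ is, up to vertical translations, the unique solution to the isoperimetric problem in $M(\tau,L)$ for the volume it encloses. In particular, horizontal tubes are the unique isoperimetric surfaces for all volumes $V\geq C_0L^3(1+\tau L)$, where $C_0$ is universal.
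\end{theorem}

Write $k=\tau/H$. By~\eqref{eqn:tube}, the area $\cA_T$ of $T_H$, the enclosed volume $\cV_T$ and the energy $\cE_T=\cA_T-2H\cV_T$ are
\begin{equation}\label{eqn:tubedata}
(\cA_T,\ 2H\cV_T,\ \cE_T)=\frac{L}{2H}\int_0^{2\pi}(1,\ \cos^2\varphi,\ \sin^2\varphi)\sqrt{1+k^2\cos^2\varphi}\;\df\varphi.
\end{equation}
The second assertion of the theorem follows from the first one and this formula. Since $T_H$ is a critical point of the energy, \eqref{eqn:stretch} gives
\begin{equation}\label{eqn:tubeder}
\partial_H\cE_T=-2\cV_T,\qquad \tau^2\partial_\tau(\cE_T/\tau)=-n\cA_T.
\end{equation}

\subsection{Isoperimetric surfaces}
Let $I(V,\tau)$ be the isoperimetric profile of $M(\tau,L)$.

\begin{lemma}\label{lem:basic}
The profile $I$ is continuous, non-decreasing in $V$, and $I/V$ is non-increasing in $V$. Isoperimetric regions exist for all $V>0$. The boundary $\Sigma$ of any of them is a compact connected $H$-surface with $2HV\leq|\Sigma|\leq4HV$. Moreover,
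\begin{equation}\label{eqn:rough}
I(V,\tau)\geq\frac{V}{L+4r}\qquad\text{whenever}\qquad\max\{r^3,r^2/\tau\}\geq\frac{2V}{\tau L}.
\end{equation}
\end{lemma}

\begin{proof}
The map $(x,y,z)\mapsto(x,e^ty,e^tz)$ multiplies volumes by $e^{2t}$ and area elements by $e^t(1+(e^{2t}-1)N_1^2)^{1/2}$, where $N_1=\langle N,E_1\rangle$. This gives the monotonicity and the continuity in $V$. Continuity in $\tau$ is clear. For a compact $H$-surface, the first variation gives $\int_\Sigma(1+N_1^2)=4HV$.

The manifold has bounded geometry, and its pointed limits are itself and $\Nil(\tau)$. By~\cite{Nar}, the value $I(V,\tau)$ is attained by finitely many bounded regions lying in these limits. Any bounded subset of $\Nil(\tau)$ embeds in $M(\tau,L)$ after a large translation in the $y$-direction, so the regions can be placed disjointly in $M(\tau,L)$. On each component of $\Sigma$ the Jacobi function $\nu$ changes sign, so each component is unstable. Hence there is only one.

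For~\eqref{eqn:rough} we use the averaging argument of~\cite{CS}. Let $\Omega$ have volume $V$ and boundary $\Sigma$, and put $\sigma=\max\{r^2,r/\tau\}$. The flows of $E_1$ and $E_2$ preserve volume, and their time-$t$ maps move $\Omega$ by a symmetric difference of volume at most $|t||\Sigma|$. For the translation $s\partial_z$ with $0\leq s\leq\sigma$, this volume is at most $\tau s|\Sigma|$. It is also at most $3\sqrt s|\Sigma|$, because $[E_1,E_2]=2\partial_z$. In either case it is bounded by $3r|\Sigma|$. Let $\Psi=e^{uE_1}e^{tE_2}e^{s\partial_z}$ with $(u,t,s)\in[0,L)\times[0,r]\times[0,\sigma]$. For each point $P$, the map $(u,t,s)\mapsto\Psi(P)$ is injective with Jacobian $\tau$. So the average of $\Vol(\Omega\cap\Psi\Omega)$ is at most $V^2/(\tau Lr\sigma)\leq V/2$. The average of $\Vol(\Omega\triangle\Psi\Omega)$ is then at least $V$, and it is at most $(L+4r)|\Sigma|$.
\end{proof}

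The next lemma will allow us to apply Theorem~\ref{thm:angle}. Its test function is due to Torralbo and Urbano~\cite{TU}, and the estimate of its mean value follows~\cite[\S4]{EM}.

\begin{lemma}\label{lem:genus}
Let $\Sigma$ be an isoperimetric $H$-surface enclosing volume $V_0$, with $HL<\frac1{700}$ and $|\Sigma|\leq2\cA_T(H)$. Assume that a smooth function $B$ satisfies $B\leq I$ near $V_0$, $B(V_0)=|\Sigma|$ and $B''(V_0)\geq-6H^2/|\Sigma|$. Then $\Sigma$ is a torus.
\end{lemma}

\begin{proof}
Here $b=\tau^2$ and $w=H^2+\tau^2\nu^2$. Define
\[\cS=2\pi m\int_{-1}^1\frac{\df t}{w(t)^2}=\frac{2\pi}{H^2}\Bigl(1+\frac{1+k^2}{k}\arctan k\Bigr)\geq\frac{2\pi\sqrt{1+k^2}}{H^2}.\]
By~\eqref{eqn:tubedata}, $|\Sigma|\leq HL\,\cS<\cS/700$. By~\eqref{eqn:flux}, the function $Q=m\langle\X,\nabla\nu\rangle/w^2$ has integral $(g-1)\cS$. Completing the square,
\[(1-\nu^2)(Q+1)=\tfrac{m}{w^2}\bigl|\nabla\nu+\tfrac wmZ\bigr|^2\geq0.\]
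Thus $g=0$ would give $|\Sigma|\geq\cS$. Hence $g\geq1$, and we must show that $R=(g-1)\cS/|\Sigma|$ is less than $700$.

Let $\phi(\nu)=1+k\nu\arctan(k\nu)\geq1$. It satisfies $\phi-\nu\phi'=H^2/w$ and $\phi''=2\tau^2H^2/w^2$. Using $\cJ\nu=0$ and~\eqref{eqn:Xnu}, we get
\[\cJ\phi=\frac{H^2}{w}\bigl(4w+2(q^2-m)\bigr)+\frac{2\tau^2H^2}{w^2}|\nabla\nu|^2=4H^2+2H^2Q.\]
So~\eqref{eqn:flux} yields $\int\phi\,\cJ\phi\geq2H^2R|\Sigma|$.

Next, let $Y=-\int\langle Z,\nabla\nu\rangle/w$. Since $\Div Z=2m\nu$, integration by parts gives $\int\phi=|\Sigma|+\frac{\tau^2}{2m}Y$. By Cauchy--Schwarz and~\eqref{eqn:flux},
\[Y^2\leq|\Sigma|\int\frac{m|\nabla\nu|^2}{w^2}=|\Sigma|\Bigl(\int(1-\nu^2)Q+2Y\Bigr)\leq|\Sigma|\bigl(R|\Sigma|+2Y\bigr).\]
Hence $Y\leq(2+\sqrt R)|\Sigma|$ and $\int\phi\leq(2+\frac12\sqrt R)|\Sigma|$.

Deform $\Sigma$ with normal speed $\phi$. The area, as a function of the enclosed volume, lies above $B$, touches it at $V_0$, and has second derivative $-\int\phi\,\cJ\phi/(\int\phi)^2$ there. Therefore $R\leq3(2+\frac12\sqrt R)^2$, which gives $R<700$.
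\end{proof}

\subsection{Almost Euclidean tori}

\begin{lemma}\label{lem:thin}
There is $\delta\in(0,\frac1{700})$ such that any embedded $H$-torus in $M(\tau,L)$ with $\tau\leq\delta H$, $HL\leq\delta$ and area at most $2\cA_T(H)$ is a vertical translate of $T_H$.
\end{lemma}

\begin{proof}
Rescale so that $H=1$, and consider a sequence of such tori $\Sigma_j$ with $\tau_j,L_j\to0$. Their areas are $O(L_j)$, and so are the integrals of $|A|^2$ by~\eqref{eqn:daniel} and Gauss--Bonnet. Let $\widetilde\Sigma_j$ be their preimages in $\Nil(\tau_j)$. The coordinate $x$ is $1$-Lipschitz, so in any ball of radius $\rho$ the area of $\widetilde\Sigma_j$ and the integral of $|A|^2$ are $O(\rho+L_j)$. It follows that $|A|$ is uniformly bounded. Otherwise, a blow-up at its maximum would give a non-flat minimal surface with zero total curvature.

Move a point of $\widetilde\Sigma_j$ to the origin by a left translation. In the coordinates $(x,y,\tau_jz)$ the metrics converge to the Euclidean one. The deck group is generated by a Euclidean translation $\ell_jY_j$, where $Y_j$ is a constant unit vector and a Killing field. The curvature and area bounds force $\ell_j\to0$. Along a subsequence, $Y_j\to Y$ and $\widetilde\Sigma_j$ converges smoothly on compact sets to a locally finite union of complete surfaces of mean curvature $1$ tangent to $Y$. These are parallel round cylinders of radius $r=\frac12$, and distinct ones do not share a point and an inner normal. Since $\Sigma_j$ is connected and embedded, $\widetilde\Sigma_j$ is the normal graph of an $\ell_j$-periodic function $u_j\to0$ over a single cylinder parallel to $Y_j$.

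The derivative of $u_j$ along $Y_j$ solves a linear elliptic equation whose coefficients converge to those of $\Delta+r^{-2}$, and it has mean zero on each ruling. As $\lim\ell_j<2\pi r$, Wirtinger's inequality shows that it vanishes for large $j$. So $\Sigma_j$ is invariant by $\partial_x$.

By~\cite[\S3, Case~B]{Man}, the profile curve of a $\partial_x$-invariant $H$-surface satisfies $2Hy=\cos\varphi-E$ for a constant $E$. Over a period, its height changes by
\[\frac1{2H}\int_0^{2\pi}\cos\varphi\sqrt{1+k^2(\cos\varphi-E)^2}\;\df\varphi.\]
Pairing $\varphi$ with $\pi-\varphi$, we see that this vanishes only if $E=0$, which is the tube.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
We will compare $I$ with a barrier that is tangent to the profile of the tubes, slightly more concave, and evolves in $\tau$ at the same rate.

\medskip
\noindent\textbf{Step 1. The barrier.} Consider the function
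\[\chi(H,\tau)=\frac{\cE_T}{\tau HL}=\frac{1}{2H^2}\int_0^{2\pi}\sin^2\varphi\sqrt{\tau^{-2}+H^{-2}\cos^2\varphi}\;\df\varphi.\]
From~\eqref{eqn:tubedata} and~\eqref{eqn:tubeder} we get
\begin{equation}\label{eqn:chi}
\begin{gathered}
\tfrac13\leq\frac{\chi}{\tau^{-1}H^{-2}+H^{-3}}\leq\tfrac\pi2,\\
\frac{\cA_T}{\cE_T}=-H\partial_H\log\chi\in[2,3],\qquad -H\partial_H\log\cA_T\geq1.
\end{gathered}
\end{equation}
Let $H_1$ and $\tau_1$ be the values for which we want to prove the theorem. A homothety of ratio $s$ multiplies $\chi$ by $s^3$ and preserves $H_1L$, so we can assume that $\chi(H_1,\tau_1)=1$. Let $\Theta(\chi)=\frac18(9\chi^{8/9}-1)\leq\chi$, and define
\[\cE=\tau HL\,\Theta(\chi),\qquad \cV=-\tfrac12\partial_H\cE,\qquad \cA=\cE+2H\cV=\chi^{-1/9}\cA_T.\]
By~\eqref{eqn:chi}, $H\partial_H\log\cA\leq-\frac23$, and the normalized volume $v=\cV/(\tau L)$ satisfies
\begin{equation}\label{eqn:v}
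\tfrac7{16}\chi^{8/9}\leq v-\tfrac1{16}\leq\tfrac{15}{16}\chi^{8/9},\qquad \cA<7H\cV.
\end{equation}
Since $\partial_H\cA=2H\partial_H\cV$, the curve $H\mapsto(\cV,\cA)$ is the graph of a function $B(V,\tau)$ defined for $v>\frac1{16}$. It extends by zero to $v=\frac1{16}$, and
\begin{equation}\label{eqn:B}
\partial_VB=2H,\qquad \partial_V^2B\geq-6H^2/B,\qquad \tau^2\partial_\tau\big|_v(B/\tau)=-nB.
\end{equation}
For the last identity, note that $B/\tau$ is the critical value in $H$ of $HL\Theta(\chi)+2HLv$. So its derivative at fixed $v$ is $\Theta'(\chi)\,\partial_\tau(\cE_T/\tau)$, and~\eqref{eqn:tubeder} applies. At $(H_1,\tau_1)$ we have $(\cV,\cA)=(\cV_T,\cA_T)$.

\medskip
\noindent\textbf{Step 2. Choice of the constants.} Put $\chi_-=9^{-9/8}$ and $\chi_+=(2\pi\cdot56^3)^9$. By~\eqref{eqn:chi}, $k^2\leq3\tau^3\chi$. So there is a universal $\tau_0>0$ such that $k\leq\delta$ whenever $\tau\leq\tau_0$ and $\chi\leq\chi_+$. Let $\tau_*=\min\{\tau_0,\tau_1\}$.

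Again by~\eqref{eqn:chi}, the condition $\chi\geq\chi_-$ bounds $H$ above by a universal multiple of $\max\{1,\tau^{-1/2}\}$, whereas $H_1$ is bounded below by a universal multiple of $\max\{1,\tau_1^{-1/2}\}$. Hence we can fix a universal $c>0$ such that $H_1L\leq c$ implies
\begin{equation}\label{eqn:small}
HL\leq\delta\qquad\text{whenever }\tau\in[\tau_*,\tau_1]\text{ and }\chi(H,\tau)\geq\chi_-.
\end{equation}

\medskip
\noindent\textbf{Step 3. The comparison.} Consider the continuous function $D=(I-B)/\tau$ of $(v,\tau)\in[\frac1{16},\infty)\times[\tau_*,\tau_1]$. It is positive at $v=\frac1{16}$. We claim that $D\leq0$ implies $\chi\leq\chi_+$. Indeed, we can assume $\chi\geq1$, so that $v\leq\chi^{8/9}$. For $r=1/(56H)$, \eqref{eqn:v} and~\eqref{eqn:small} give $I\leq B<V/(L+4r)$. Then~\eqref{eqn:rough} forces $\max\{r^3,r^2/\tau\}<2\chi^{8/9}$, and~\eqref{eqn:chi} yields $\chi\leq2\pi\cdot56^3\chi^{8/9}$, as claimed.

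The tube shows that $D\leq0$ at the point $P_1$ corresponding to $(H_1,\tau_1)$. So $D$ attains a non-positive minimum, at some point with $v>\frac1{16}$ and $\chi\leq\chi_+$. Take any such point, and any isoperimetric surface $\Sigma$ for the corresponding $V$ and $\tau$. The function $B(\cdot,\tau)$ plus a constant touches $I$ from below at $V$, so the mean curvature of $\Sigma$ is the parameter $H$ of the barrier. By Lemma~\ref{lem:basic}, $2HV\leq|\Sigma|\leq\cA$. Therefore $\cE\geq0$, that is, $\chi\geq\chi_-$, and
\[|\Sigma|\leq9^{1/8}\cA_T<2\cA_T.\]
In view of~\eqref{eqn:B} and~\eqref{eqn:small}, Lemma~\ref{lem:genus} shows that $\Sigma$ is a torus. We distinguish two cases.
\begin{itemize}[leftmargin=2em]
\item If $\tau=\tau_*$, then $\Sigma$ is a vertical translate of $T_H$ by Lemma~\ref{lem:thin}. Hence $|\Sigma|-2HV=\cE_T\geq\cE=B-2HV$, so the minimum of $D$ is zero.
\item If $\tau>\tau_*$, we keep the set $\Sigma$ fixed and decrease $\tau$, which does not change $v$. The quantity $(|\Sigma|-B)/\tau$ stays above $D$, so it does not decrease. By~\eqref{eqn:stretch}, \eqref{eqn:B} and Theorem~\ref{thm:angle},
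\[0\geq\tau^2\frac{\df}{\df\tau}\frac{|\Sigma|-B}{\tau}=nB-\int_\Sigma\nu^2\geq n(B-|\Sigma|)\geq0.\]
Again the minimum of $D$ is zero, and equality holds in Theorem~\ref{thm:angle}. So $\Sigma$ is covered by a horizontal tube. As $\Sigma$ is compact, the axis of this tube is a horizontal geodesic invariant by a non-trivial translation in $x$. Thus it lies in $y=0$, and $\Sigma$ is a vertical translate of $T_H$.
\end{itemize}
We conclude that $P_1$ is a minimum point of $D$. Hence $T_{H_1}$ is isoperimetric, and every isoperimetric surface for that volume is a vertical translate of it.\qed

\subsection{Consequences}

\begin{corollary}\label{coro:short}
There is $\varepsilon>0$ such that, if $\tau L\leq\varepsilon$, then every isoperimetric surface of $M(\tau,L)$ is a rotational sphere or a horizontal tube.
\end{corollary}

\begin{proof}
Consider isoperimetric regions with $\tau_jL_j\to0$, rescaled to have volume $1$. By Theorem~\ref{thm:iso} we can assume that $L_j$ is bounded away from zero, so $\tau_j\to0$ and the areas are bounded. By the monotonicity in Lemma~\ref{lem:basic}, each region minimizes the perimeter plus a bounded multiple of the volume defect. Regularity theory then gives a uniform curvature bound. The boundaries are connected, so after left translations a subsequence converges smoothly, with multiplicity one, to an isoperimetric surface of $\R^3$ or of some $\R^2\times(\R/\ell\mathbb Z)$. By~\cite{PR}, the limit is a sphere or a cylinder. In the first case our surfaces are spheres for large $j$, hence rotational~\cite{AR}. In the second case, comparison with a sphere shows that the radius satisfies $r\geq\frac29\ell>\frac{\ell}{2\pi}$. The last two paragraphs of the proof of Lemma~\ref{lem:thin} then apply.
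\end{proof}

Finally, let $P(\Omega)=\lim_{\tau\to\infty}|\partial\Omega|/\tau$ be the horizontal perimeter of a bounded smooth domain $\Omega\subset(\R/L\mathbb Z)\times\R^2$, and let $|\Omega|$ be its Lebesgue measure. For sets invariant by $\partial_x$, the next inequality is the isoperimetric inequality of the Grushin plane~\cite{MM}. Without periodicity, the sharp inequality is Pansu's conjecture, recently proved in~\cite{CKL}.

\begin{corollary}\label{coro:pansu}
If $|\Omega|>\frac23c^{-3}L^4$, then $P(\Omega)^3\geq18L\,|\Omega|^2$, and the constant is optimal.
\end{corollary}

\begin{proof}
By~\eqref{eqn:tubedata}, $\cA_T/\tau\to2L/H^2$ and $\cV_T/\tau\to2L/(3H^3)$ as $\tau\to\infty$. For large $\tau$, the tube with the same volume as $\Omega$ has $HL<c$. It suffices to apply Theorem~\ref{thm:iso} and pass to the limit. The tubes themselves show optimality.
\end{proof}

\end{document}
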